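\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large \bf Minkowski content and Hausdorff spectra of stochastic fractals
in multidimensional fragmentation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{20mm}

\begin{center}
{\bf Abstract}
\end{center}

\noindent
A box in $d$ dimensions is cut through a uniformly random point, on average
$s$ of the pieces are kept, and the process is repeated indefinitely. If
$s=2^k(1+\theta)$ with $0\le\theta<1$, the limit set has Hausdorff and
Minkowski dimension $k+\theta$. For $\theta>0$ we prove that the volume of its
$\eps$-neighbourhood almost surely follows an asymptotic power law, whose
amplitude is a positive combination of finitely many of the infinitely many
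conserved moments. When one corner is removed the coefficients are found in
closed form. In the plane with $s=3$ the dimension is $3/2$ and both
coefficients are $4\sqrt2/\pi$. We also find the dimension of every
non-degenerate conserved measure, and an $f(\alpha)$ spectrum with two maxima.

\vspace{10mm}

\noindent
Keywords: \hspace{4mm}Fragmentation, stochastic fractal, self-affine set,
Minkowski content, multifractal
\end{titlepage}

The repeated breakage of objects is usually described by a linear kinetic
equation, an approach that goes back to Kolmogorov [1] and Filippov [2]. When a
fragment is specified by its size alone, many exact solutions are available [3]
and the underlying random process is well understood [4]. If some material is
discarded at each breakage, what remains is a stochastic fractal, and its
dimension is the order of the conserved moment [5,6].

Shape changes this picture, because boxes broken at random points have
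infinitely many conserved moments [6-8]. Hassan and Rodgers [9] studied the
planar process in which $s$ of the four pieces are kept, their model A. They
attached a yardstick to each conserved moment, and concluded that for $s=3$
there are infinitely many possible supports, with dimensions between
$2(\sqrt3-1)=1.4641$ and $2$. The same method has recently been applied to a
porous lattice with $s=3+q$, whose support is reported to have dimension
$2(\sqrt{3+q}-1)$ [10]. These exponents come from counting fragments. However,
the fragments become long and thin, so counting them is not the same as covering
the set with small discs.

The limit set is a random self-affine set, and the dimensions of such sets are
known in several settings [11-13]. The closest result is due to B\'ar\'any,
K\"aenm\"aki and Rams [14]. They showed that the Hausdorff and Minkowski
dimensions of sponges with random contractions are given by an averaged form of
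Falconer's singular value formula [15]. They assume a fixed number of pieces and
ratios bounded away from $0$ and $1$, which excludes uniform cuts, although the
dimension found below is the one their formula suggests. All these results
concern exponents. The amplitude, known as the Minkowski content, was obtained
by Gatzouras [16] for random self-similar sets, using a renewal argument in which
each piece has a single contraction ratio.

In this letter we obtain both the exponent and the amplitude for model A, in
every dimension and for a general rule of removal. We first find the dimensions
of the conserved measures and of their common support, equations (11) and (15),
and the resulting spectrum (16). We then prove our main result, equation (17),
which expresses the Minkowski content through a finite set of conserved moments.
Its coefficients are evaluated in (29) for the models of [9,10] in which one
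corner is removed.

For vectors $x$ and $b$ we write $x^b=x_1^{b_1}\cdots x_d^{b_d}$. The
concentration of boxes with sides $x$ at time $T$ obeys
\begin{equation}
\frac{\partial f(x;T)}{\partial T}=-x_1\cdots x_d\,x^{\beta}f(x;T)
+s\int_{y>x}y^{\beta}f(y;T)\,dy, \tag{1}
\end{equation}
which for $d=2$ is the rate equation of model A. We work with the process behind
this equation. A box is cut by $d$ hyperplanes, parallel to its faces, through a
uniformly distributed point. The pieces are labelled by $i\in\{0,1\}^d$, with
$i_j=0$ below the $j$th cut and $i_j=1$ above it. A random set $S$ of labels,
independent of the cut, is kept. Different boxes use independent cuts and
independent copies of $S$. We assume only that $s=\E\,\#S$ satisfies $1<s<2^d$,
and that for each $j$ both values of $i_j$ occur in $S$ with positive
probability. If the second assumption fails, the limit set lies in a face and $d$
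can be lowered.

Let $\G_n$ be the set of kept boxes of generation $n$, and let $R_u$ be the closed
box $u$ and $x_u$ its vector of sides. Sums over boxes always run over kept boxes.
Each box breaks after a finite time, so the final pattern does not depend on
$\beta$. It is
\begin{equation}
K=\bigcap_{n\ge0}\ \bigcup_{u\in\G_n}R_u . \tag{2}
\end{equation}
We write $K$ when the initial box is the unit cube and $K(x)$ when it has sides
$x$. The part descending from $u$ is $K_u$, and given $R_u$ it is a translated
copy of $K(x_u)$. Lebesgue measure is denoted by $|\cdot|$, and $K^\eps$ is the
closed Euclidean $\eps$-neighbourhood of $K$. The letter $C$ stands for constants
that may change from line to line.

The side ratios of any piece are independent and uniform. Hence, if all $b_j>-1$,
\begin{equation}
\E\sum_{u\in\G_n}x_u^b=x^b\lambda_b^n,\qquad
\lambda_b=\frac{s}{\prod_j(1+b_j)} . \tag{3}
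\end{equation}
Taking one $b_j$ large and the others zero shows that the largest diameter in
$\G_n$ tends to zero almost surely. Thus every ray, meaning an infinite line of
descent, shrinks to a point, and $K$ consists of these points. The conserved
moments are those with $\lambda_a=1$. Starting from the unit cube, each is a
non-negative martingale with a limit
\begin{equation}
W_a=\lim_{n\to\infty}\sum_{u\in\G_n}x_u^a . \tag{4}
\end{equation}
In the plane $a=(m-1,n-1)$ corresponds to the moment $M_{m,n}$ of [9]. Put
\begin{equation}
\chi_j=\frac1{1+a_j},\qquad h(a)=a\cdot\chi=d-\sum_j\chi_j . \tag{5}
\end{equation}
Biggins' theorem [17,18] states that a cascade with weights $T_i$ and
$\E\sum T_i=1$ has a limit of mean one if $-\infty<\E\sum T_i\ln T_i<0$ and
$\E(\sum T_i)\ln^+(\sum T_i)<\infty$. Here the first expectation is $-h(a)$ and
the second is finite, so $\E W_a=1$ whenever $h(a)>0$. In that case $W_a>0$ almost
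surely on $\{K\ne\emptyset\}$, because the probability of $W_a=0$ is a fixed point
of the generating function of $\#S$. We define the conserved measure $\mu_a$ by
giving the rays through $u$ the mass $x_u^aW_a^u$, where $W^u_a$ is the copy of
$W_a$ generated by $u$. Its image on $K$ is also called $\mu_a$.

Averages are computed with a tagged fragment, a standard device [4,18,19]. Under
the law $Q_b$ the tagged box takes independent steps. At each step it passes to
the piece $i$ with probability $\Pr(i\in S)/s$, and independently its sides are
multiplied by independent ratios $r_j$ with densities $(1+b_j)r^{b_j}$ on $(0,1)$.
For any non-negative function $F$ of the line of descent,
\begin{equation}
\E\sum_{u\in\G_n}x_u^bF(u)=x^b\lambda_b^n\,Q_b[F] . \tag{6}
\end{equation}
If $\lambda_b=1$, summing over $n$ extends this to stopping times. Let $X_n$ be the
sides after $n$ steps. Under $Q_a$ the law of large numbers gives
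$\ln X_{n,j}=-n\chi_j+o(n)$. Now suppose $h(a)>0$, weight each realisation by $W_a$,
and choose a ray according to $\mu_a$. By (6) and $\E W_a=1$ this ray is the tagged
fragment, and we call the joint law $Q_a$ too. Given the ray, with the cuts and kept
sets along it, the pieces that branch off evolve independently by the original rule.

We need one estimate on the position of the tagged box. Starting from the unit
cube, let $\nu_{b,n}$ be the law of a uniform point of the $n$th tagged box, and
$\nu_{b,\infty}$ the law of the limit point. Thus $\E\mu_a=\nu_{a,\infty}$. Put
$\Delta(z)=\min_j\min(z_j,1-z_j)$. We claim that, for some $c>0$ and every set $J$
of directions,
\begin{equation}
\int\Delta^{-c}\,d\nu_{b,n}\le C,\qquad
\mbox{density of }(z_j)_{j\in J}\le C\prod_{j\in J}\frac1{\min(z_j,1-z_j)} . \tag{7}
\end{equation}
The constants are uniform in $0\le n\le\infty$ and for $b$ in compact subsets of
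$(-1,\infty)^d$. Let $z'$ be the relative position of $z$ in the first tagged piece.
It is independent of the first step. If $i_j=0$ then $z_j=r_jz_j'$, and if $i_j=1$
then $1-z_j=r_j(1-z_j')$, so that $z_j\ge1-r_j$. Let $p_0<1$ be the probability of
$i_j=0$. Splitting according to the length $l$ of the initial run of zeros gives
$Q_b[z_j^{-c}]\le C\sum_l(p_0Q_b[r_j^{-c}])^l$, which is finite for small $c$. The
same holds for $1-z_j$, and the first bound follows. Given $i$ and $z'$ the
coordinates of $z$ are independent. For $i_j=0$ the density of $z_j$ on $(0,z_j')$ is
$(1+b_j)z_j^{b_j}/(z_j')^{1+b_j}\le(1+b_j)/z_j$, and the case $i_j=1$ is symmetric.
This gives the second bound. Together they show that
$\nu_{b,n}(Z)\le C\eta^c+C\eta^{-d}|Z|$ for all Borel sets $Z$ and all $\eta>0$. Hence
there is $c_1\in(0,1)$, the same for all $b\in[0,1]^d$, such that
\begin{equation}
\nu_{b,n}(Z)\le C|Z|^{c_1}. \tag{8}
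\end{equation}

We can now bound the mass of a ball $B(z,\rho)$ centred at the tagged point, for
any initial box. Let $\xi^{(n)}$ and $z^{(n)}$ be the relative positions of the cut
point and of $z$ in the $n$th tagged box, and put
$\Theta_n=2/(\Delta(\xi^{(n)})\Delta(z^{(n+1)}))$. The $\Theta_n$ are identically
distributed and, by (7), have a finite moment of positive order. In particular
$\ln\Theta_n=o(n)$ almost surely. Also $\Theta_n$ is independent of $X_n$. The bound is
\begin{equation}
Q_a\big[\mu_a(B(z,\rho))\,\big|\,\mbox{ray}\big]\le
C\sum_{n\ge0}\Theta_n^{2d}X_n^a\prod_j\min\Big(1,\frac{\rho}{X_{n,j}}\Big). \tag{9}
\end{equation}
The ray itself has no mass, since $X_n^a\to0$ and the copies of $W_a$ along it are
identically distributed. So it is enough to consider a piece $v$ that branches off
from the $n$th tagged box. Its mean mass is $x_v^a\le\Theta_n^dX_n^a$, distributed as
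a rescaled copy of $\nu_{a,\infty}$. Let $J$ be the set of directions with
$\rho\Theta_n\le X_{n,j}$. In these directions the ball projects inside the side of
the next tagged box, at relative distance at least $\Delta(z^{(n+1)})/2$ from its
ends. Therefore $v$ contributes only if it shares these sides. By (7) the fraction
of its mean mass in the ball is then at most $C\prod_{j\in J}\Theta_n\rho/X_{n,j}$.
For $j\notin J$ we have $1\le\Theta_n\min(1,\rho/X_{n,j})$, and (9) follows.

To turn this into a dimension, take $0\le t\le d$ and $l=\lfloor t\rfloor$. Let
$\Sigma_t$ be the set of rearrangements of the vector $(1,\dots,1,t-l,0,\dots,0)$ with
$l$ ones, and write $x_{(1)}\ge\dots\ge x_{(d)}$ for the ordered sides. The singular
value function [15] is
\begin{equation}
\varphi^t(x)=\max_{b\in\Sigma_t}x^b=x_{(1)}\cdots x_{(l)}\,x_{(l+1)}^{\,t-l}. \tag{10}
\end{equation}
For $\lambda_a=1$ and $h(a)>0$, let $D(a)$ be the solution $t$ of
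$\min_{b\in\Sigma_t}b\cdot\chi=h(a)$. This is a Lyapunov dimension, as in [20]. It
lies in $(0,d)$ because $\sum_j\chi_j\ge ds^{-1/d}>d/2$. Let $F_a$ be the set of points
given by rays along which the direction of the vector $(-\ln x_{u,j})_j$ converges to
that of $\chi$. Our first result is that, for each such $a$ and almost surely on
$\{K\neq\emptyset\}$,
\begin{equation}
\dim_H\mu_a=\dim_HF_a=D(a). \tag{11}
\end{equation}

For the lower bound take $t<D(a)$ and a minimising $b\in\Sigma_t$. As
$\min(1,y)\le y^{b_j}$, the right side of (9) is at most
$C\rho^t\sum_n\Theta_n^{2d}X_n^{a-b}$. This series converges, because
$(a-b)\cdot\chi>0$. Hence $\sum_n2^{nt'}\mu_a(B(z,2^{-n}))<\infty$ almost surely for
$t'<t$. By the mass distribution principle, every set of positive $\mu_a$-measure has
dimension at least $D(a)$. The law of large numbers shows that $F_a$ carries $\mu_a$.
For the upper bound take $D(a)<t<d$. There is $\eta>0$ such that along every ray
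defining $F_a$ we eventually have $\varphi^t(x_u)\le x_u^{a'}$, where $a'_j=a_j+\eta$.
Since $\lambda_{a'}<1$, the sum of $x_u^{a'}$ over all boxes is finite. A box with sides
$x$ is covered by $C\varphi^t(x)\rho^{-t}$ cubes of side $\rho=x_{(l+1)}$, so $F_a$ has
zero $t$-dimensional Hausdorff measure. This proves (11). The same covering gives
$\dim_HF_a=0$ when $h(a)\le0$.

Next we consider the support itself. Write
\begin{equation}
s=2^k(1+\theta),\quad 0\le\theta<1,\qquad D=k+\theta,\qquad \Sigma=\Sigma_D , \tag{12}
\end{equation}
with $k$ an integer. Every $\sigma\in\Sigma$ has $\lambda_\sigma=1$ and $h(\sigma)>0$. Its
largest entries multiply the smallest $\chi_j$, so $D(\sigma)=D$. No other conserved
measure has this dimension. Indeed $D(a)=D$ means that $\sum_j(1+\sigma_j)\chi_j=d$ for
some $\sigma\in\Sigma$. The product of these $d$ terms is $1$, so the inequality of
arithmetic and geometric means forces $a=\sigma$.

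From now on $D<t<k+1$. Constants written $C_t$ may depend on $t$, but the exponents
$c_1$ and $c_2$ do not. All $b\in\Sigma_t$ have $\lambda_b<1$, so by (3)
\begin{equation}
\E\sum_{u}\varphi^t(x_u)\le C_t\,\varphi^t(x), \tag{13}
\end{equation}
where the sum is over all generations. Call $w(x)=x_{(k+1)}$ the width of a box, and let
$x\vee\eps$ have entries $\max(x_j,\eps)$. For a closed set $A$ put
$A^+=A+[-\eps,\eps]^d$. If the initial box $R$ has sides $x$, then
\begin{equation}
\E\,|K(x)^\eps\cap A|\le C_t\,\eps^{d-t}\varphi^t(x\vee\eps)
\Big(\frac{|A^+\cap R|}{|R|}\Big)^{c_1}. \tag{14}
\end{equation}
To see this, note that the affine contraction of $R_u^+$ onto $R_u$ moves each
coordinate by at most $\eps$. Therefore
\[
|R_u^+\cap A|\le 3^d\prod_j\max(x_{u,j},\eps)\ \frac{|A^+\cap R_u|}{|R_u|}.
\]
If $w(x)<\eps$, this inequality for the initial box already gives (14). Otherwise
$K(x)$ is covered by those boxes $u$ of width at least $\eps$ that have a piece of
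smaller width than $\eps$. Such a piece has $d-k$ sides below $\eps$. Given $R_u$, this
has probability at most $C\prod_{j>k}\min(1,\eps/x_{u,(j)})$. The product of this
probability with $\prod_j\max(x_{u,j},\eps)$ is at most
$C\eps^{d-k}x_{u,(1)}\cdots x_{u,(k)}\le C\eps^{d-t}\varphi^t(x_u)$. Summing with (6)
bounds the left side of (14) by
$C\eps^{d-t}\sum_{b\in\Sigma_t}\sum_nx^b\lambda_b^n\nu_{b,n}(Z)$, where $Z$ is
$A^+\cap R$ rescaled to the unit cube. Now (8) gives (14).

With $A=\mathbb R^d$, Markov's inequality and the Borel--Cantelli lemma show that the
upper Minkowski dimension of $K$ is at most $D$. Combining this with (11) for $a=\sigma$,
we have almost surely on $\{K\ne\emptyset\}$
\begin{equation}
\dim_HK=\dim_MK=k-1+\frac{s}{2^k}. \tag{15}
\end{equation}
In the plane this is $s/2$ for $2\le s<4$. It exceeds $2(\sqrt s-1)$ by
$(2-\sqrt s)^2/2$.

Equation (11) also gives the $f-\alpha$ spectrum in terms of Hausdorff dimension. In
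[9] a rectangle with sides $x,y$ has weight $x^{s-1}$. Measured against the yardstick
$\sqrt{xy}$, a ray with $\ln y/\ln x\to\kappa$ has exponent $\alpha=2(s-1)/(1+\kappa)$.
These rays define $F_a$ with $1+a_1=\sqrt{s\kappa}$ and $1+a_2=\sqrt{s/\kappa}$. So, for
each fixed $\alpha$, the points with that exponent have almost sure dimension
\begin{equation}
f(\alpha)=\min\Big\{2\sqrt{s\kappa}-1-\kappa,\ \frac{2(\sqrt{s\kappa}-1)}{\kappa}\Big\},
\qquad \kappa\ge1, \tag{16}
\end{equation}
when this is positive, and zero otherwise. For $\kappa<1$ one replaces $\kappa$ by
$1/\kappa$. When $s=3$ the spectrum has two maxima of height $3/2$, at $\alpha=12/7$ and
$\alpha=16/7$. Between them, at $\alpha=2$, there is a local minimum of height
$2(\sqrt3-1)$. The value $1.4641$ is therefore the dimension of the part of $K$ where
$\ln y/\ln x\to1$, and no part of $K$ has dimension above $3/2$.

We come to the main result. {\em Suppose that $0<\theta<1$. There are constants
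$0<c_\sigma<\infty$, depending only on $\sigma$ and the law of $S$, such that for every
initial box with sides $x_j\le1$,}
\begin{equation}
\lim_{\eps\to0}\eps^{D-d}\,|K(x)^\eps|=\sum_{\sigma\in\Sigma}c_\sigma x^\sigma W_\sigma
\qquad\mbox{\em almost surely and in }L^1. \tag{17}
\end{equation}
The proof has three stages. We show that the neighbourhoods of different fragments
hardly overlap, then that only very elongated fragments contribute, and finally that
the mean contribution of such a fragment has a positive limit.

For the first stage we claim that there is $c_2>0$ such that, whenever $w(x)\ge\eps$,
\begin{equation}
\E\sum_{u\ne v\in\G_1}|K_u^\eps\cap K_v^\eps|\le
C_t\,\eps^{d-t}\varphi^t(x)\Big(\frac{\eps}{w(x)}\Big)^{c_2}. \tag{18}
\end{equation}
Put $\eta=(\eps/w(x))^{1/2}$ and let $\xi$ be the relative position of the cut point. The
event $\Delta(\xi)<\eta$ has probability at most $2d\eta$. By (14) it contributes at most
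$C_t\eta\,\eps^{d-t}\varphi^t(x)$. Outside this event, every piece has sides at least
$\eps/\eta$ in the set $J$ of the $k+1$ longest directions of $x$. We condition on the cut,
on $S$ and on $K_v$, and apply (14) to $K_u$ with $A=K_v^\eps$. If $u$ and $v$ have
different labels in some direction of $J$, then $|A^+\cap R_u|/|R_u|\le2\eta$. Otherwise
the two boxes have the same projection on the directions $J$. We then cover $K_v$ by the
descendants of $v$ after $n$ further generations, and find that this fraction has mean at
most $s^n(2^{-n}+4\eta)^{k+1}$. With $2^{-n}\le\eta<2^{1-n}$, this is at most
$C\eta^{k+1-\log_2s}$. Since $s<2^{k+1}$, Jensen's inequality gives (18).

We now fix a small $\gamma>0$, specified below, and afterwards take $t$ as close to $D$ as
is needed. A random quantity will be called negligible if its mean absolute value is
$O(\eps^c)$ for some $c>0$. Let $L$ consist of the first box on each line of descent whose
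width is at most $\eps^{1-\gamma}$. This family is finite, and $K(x)$ is the union of the
$K_u$ with $u\in L$. The difference $\sum_{u\in L}|K_u^\eps|-|K(x)^\eps|$ telescopes over
the boxes of width greater than $\eps^{1-\gamma}$. Each term lies between zero and the sum
of the pairwise overlaps of the pieces of that box. By (18) and (13),
\begin{equation}
0\le\eps^{D-d}\,\E\Big[\sum_{u\in L}|K_u^\eps|-|K(x)^\eps|\Big]\le C_t\,\eps^{\gamma c_2+D-t},
\tag{19}
\end{equation}
so the normalised difference is negligible.

For the second stage, say that a vector of sides $y$ has type $\sigma$ if
\begin{equation}
\begin{array}{ll}
y_j\ge\eps^{1-2^d\gamma} & \mbox{when }\sigma_j=1,\\[1mm]
\eps^{1-\gamma/2}\le y_j\le\eps^{1-\gamma}\quad & \mbox{when }\sigma_j=\theta,\\[1mm]
y_j\le\eps^{1+\gamma} & \mbox{when }\sigma_j=0.
\end{array} \tag{20}
\end{equation}
A box has at most one type. Let $L_\sigma$ be the boxes of $L$ of type $\sigma$, and $L_*$
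those with no type. We claim that
\begin{equation}
\sum_{u\in L_*}\varphi^D(x_u\vee\eps)\quad\mbox{is negligible.} \tag{21}
\end{equation}
If $u\in L$ has width below $\eps^{1-\gamma/2}$, then its parent $v$ was cut with
$\Delta(\xi)<\eps^{\gamma/2}$. Moreover
$\varphi^D(x_u\vee\eps)\le\varphi^D(x_v)\le\eps^{D-t}\varphi^t(x_v)$. By (13) these boxes
contribute at most $C_t\eps^{\gamma/2+D-t}$ in mean.

Any other box of $L_*$ has $\varphi^D(x_u\vee\eps)=x_u^\sigma$ for some $\sigma\in\Sigma$,
and has two sides in the interval $[\eps^{1+\gamma},\eps^{1-2^d\gamma}]$. These two sides
carry exponents $(p,p')$ equal to $(1,\theta)$ or $(\theta,0)$. Replace both exponents by a
fixed number $p''$ with
\[
\sqrt{(1+p)(1+p')}-1<p''<\tfrac12(p+p') .
\]
The new vector $b$ has $\lambda_b<1$, and $\zeta=p+p'-2p''$ is positive and independent of
$\gamma$. Also $x_u^\sigma\le\eps^{\zeta-2^{d+1}\gamma}x_u^b$. We choose $\gamma<\theta$ so
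that $2^{d+1}\gamma<\zeta$ for both pairs. Summing over all boxes by (3), and over the
finitely many $b$, proves (21). Since $\varphi^t\le\varphi^D$ for sides at most $1$, it
follows from (14) that $\eps^{D-d}\sum_{u\in L_*}|K_u^\eps|$ is negligible too.

Given the process down to $L$, the sets $K_u$ with $u\in L$ are independent. For a box
that has a type, $\eps^{D-d}|K_u^\eps|\le3^d\eps^{\theta-\gamma}$. So, by (14) and (13), the
conditional variance of the sum of these quantities has mean at most
$C_t\eps^{\theta-\gamma+D-t}$. We may therefore replace them by their conditional means.
Writing $\psi_\sigma(y,\eps)=\eps^{D-d}y^{-\sigma}\E|K(y)^\eps|$, we have shown that
\begin{equation}
\eps^{D-d}|K(x)^\eps|=\sum_{\sigma\in\Sigma}\sum_{u\in L_\sigma}x_u^\sigma\,
\psi_\sigma(x_u,\eps)+\mbox{negligible}. \tag{22}
\end{equation}
If $y$ has a type $\sigma'\ne\sigma$, then (20) gives
$y^\sigma\le\eps^{\gamma\min(\theta,1-\theta)}y^{\sigma'}$. Together with (21) and
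$\E\sum_{u\in L}x_u^{\sigma'}=x^{\sigma'}$, this shows that $\sum_{u\in L_\sigma}x_u^\sigma$
differs negligibly from $\sum_{u\in L}x_u^\sigma$. The latter sum is the conditional
expectation of $x^\sigma W_\sigma$ given the process down to $L$. By martingale convergence
it tends to $x^\sigma W_\sigma$ almost surely and in $L^1$.

The third stage is to show that $\psi_\sigma(y,\eps)$ tends to a constant $c_\sigma$,
uniformly over $y$ of type $\sigma$. We order the directions so that
$\sigma=(1,\dots,1,\theta,0,\dots,0)$ and drop the subscript on $\psi$. Let $K'$ be the
projection of $K$ on the first $k+1$ coordinates, and $B'$ the closed unit ball in the
last $d-k$ coordinates, both regarded as subsets of $\mathbb R^d$. Define
\begin{equation}
V(\delta)=\E\,|K'+\delta B'|,\qquad g(\delta)=\delta^{D-d}V(\delta). \tag{23}
\end{equation}
For any $y$ put $\delta=\eps/y_{k+1}$, and let $\eta$ be the largest of the numbers
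$\eps/y_j$ with $j\le k$ and $\sqrt d\,y_j/\eps$ with $j>k+1$. Divide the $j$th coordinate
by $y_j$ for $j\le k$, and all the others by $y_{k+1}$. This maps $K(y)^\eps$ to a set $N$
with $\psi(y,\eps)=\delta^{D-d}\E|N|$. If $\eta<1$ then
\begin{equation}
K'+(1-\eta)\delta B'\ \subset\ N\ \subset\ K'+(1+\eta)\delta B'+[-\eta,\eta]^k\times\{0\}.
\tag{24}
\end{equation}
Let $g_\eta(\delta)$ be $\delta^{D-d}$ times the mean volume of the set on the right. These
sets are compact and decrease to $K'+\delta B'$ as $\eta\downarrow0$. Hence
$g_\eta(\delta)\downarrow g(\delta)$. Enclosing them in a box gives
$g_\eta(\delta)\le C(\delta^{\theta-1}+\delta^\theta)$.

Now let $y$ have type $\sigma$, so that $\eps^\gamma\le\delta\le\eps^{\gamma/2}$. Fix
$0<\Lambda\le1$ and take $\eps$ small enough that $\delta<\Lambda$. Follow each line of
descent until the step $\tau$ at which its side in direction $k+1$ is first at most
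$\eps/\Lambda$. Volume is subadditive, so (6) gives
$\psi(y,\eps)\le Q_\sigma[\psi(X_\tau,\eps)]$. Under $Q_\sigma$ the variables $-\ln r_{k+1}$
are exponential with rate $1+\theta$. Consequently $\eps/X_{\tau,k+1}=\Lambda/Y$, where $Y$
has density $(1+\theta)v^\theta$ on $(0,1)$. Furthermore $\tau-1$ is Poisson with mean at most
$2\gamma\ln(1/\eps)$, and $Y$, $\tau$ and the ratios in the other directions are independent.
For $j\le k$ we have $Q_\sigma[1/r_j]=2$. So for each non-empty $J\subset\{1,\dots,k\}$,
\[
Q_\sigma\Big[\prod_{j\in J}\frac{\eps}{X_{\tau,j}}\Big]\le
\eps^{2^d\gamma}\,Q_\sigma[2^{k\tau}]\le2^k\eps^{2\gamma}.
\]
The sides with $j>k+1$ can only shrink. Thus the value of $\eta$ computed from $X_\tau$ tends
to zero in probability, and $\Pi=\prod_{j\le k}(1+2\eps/X_{\tau,j})$ tends to $1$ in $L^1$.
Both statements hold uniformly in $y$, and both variables are independent of $Y$.

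Replacing the limit set by its box gives
$\psi(X_\tau,\eps)\le C\,\Pi\,[(\Lambda/Y)^{\theta-1}+(\Lambda/Y)^\theta]$, and the bracket is
integrable. Hence, for any fixed $\eta_0\in(0,1)$, the event $\eta>\eta_0$ contributes $o(1)$.
On its complement $\psi(X_\tau,\eps)\le g_{\eta_0}(\Lambda/Y)$ by (24). Letting $\eps\to0$ and
then $\eta_0\to0$, we obtain
\begin{equation}
\limsup_{\eps\to0}\ \sup_{y\ {\rm of\ type}\ \sigma}\psi(y,\eps)\le c_\sigma,\qquad
c_\sigma=\inf_{0<\Lambda\le1}\E\,g(\Lambda/Y)<\infty. \tag{25}
\end{equation}

The left inclusion in (24) gives $\psi(y,\eps)\ge(1-\eta)^{d-D}g((1-\eta)\delta)$. Within type
$\sigma$ we can make $\eta$ arbitrarily small and choose any
$\delta\in[\eps^\gamma,\eps^{\gamma/2}]$. So (25) implies
$\limsup_{\delta\to0}g(\delta)\le c_\sigma$, and in particular $g(\delta)\le C(1+\delta^\theta)$.
Suppose that $g(\delta_n)\to c'<c_\sigma$ for some $\delta_n\to0$. Choose $p<1$ with
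$p^{D-d}c'<c_\sigma$. As $V$ is non-decreasing, $g(p\delta_n/Y)\le p^{D-d}g(\delta_n)$ on the
event $Y\ge p$, which has positive probability. On the event $Y<p$ we have
$\limsup_ng(p\delta_n/Y)\le c_\sigma$. Fatou's lemma, with the dominating function
$C(1+Y^{-\theta})$, then gives $\limsup_n\E g(p\delta_n/Y)<c_\sigma$. This contradicts the
definition of $c_\sigma$. Therefore $g(\delta)\to c_\sigma$ as $\delta\to0$. Since
$\eta\le\sqrt d\,\eps^\gamma$ on type $\sigma$, the same lower bound shows that
$\psi\to c_\sigma$ uniformly.

To see that $c_\sigma>0$ we return to (9), with $a=\sigma$, $\rho=2\eps$ and initial sides $y$.
Its $n$th term is at most $\rho^D\Theta_n^{2d}\min(v_n^\theta,v_n^{\theta-1})$, where
$v_n=X_{n,k+1}/\rho$. The numbers $-\ln v_n$ with $n\ge1$ form a Poisson process of rate
$1+\theta$ on a half-line, and $\Theta_n$ is independent of $v_n$. For small $p\in(0,1)$, the
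concavity and subadditivity of the $p$th power give
\begin{equation}
Q_\sigma\big[\mu_\sigma(B(z,2\eps))^p\big]\le
C\eps^{Dp}\Big(1+\int_0^\infty\min(v^\theta,v^{\theta-1})^p\,\frac{dv}{v}\Big)\le C\eps^{Dp},
\tag{26}
\end{equation}
uniformly in $y$. On the other hand, by Fubini's theorem,
\[
|K(y)^\eps|\ge\int\mu_\sigma(dz)\int_{B(z,\eps)}\frac{dz'}{\mu_\sigma(B(z',\eps))}
\ge|B(0,\eps)|\int\frac{\mu_\sigma(dz)}{\mu_\sigma(B(z,2\eps))}.
\]
The last integral has mean $y^\sigma Q_\sigma[1/\mu_\sigma(B(z,2\eps))]$. By Jensen's inequality
and (26) this is at least $y^\sigma\eps^{-D}/C$. So $\psi$ is bounded below, and $c_\sigma>0$.

Substituting the limit of $\psi_\sigma$ in (22) gives (17) in $L^1$. Along each sequence
$\eps=e^{-n/l}$, with $l$ a fixed positive integer, negligible terms tend to zero almost surely
by the Borel--Cantelli lemma. Since $|K(x)^\eps|$ is monotone in $\eps$, letting $l\to\infty$
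gives the almost sure limit. This completes the proof of (17).

The result also holds locally. Almost surely, in the sense of weak convergence,
\begin{equation}
\eps^{D-d}\,{\bf 1}_{K^\eps}(z)\,dz\ \longrightarrow\ \sum_{\sigma\in\Sigma}c_\sigma\mu_\sigma .
\tag{27}
\end{equation}
Indeed, applying (17) to $K$ and to each $K_u$ shows that the non-negative function
$\sum_{u\in\G_n}{\bf 1}_{K_u^\eps}-{\bf 1}_{K^\eps}$ has integral $o(\eps^{d-D})$. Any weak limit
is therefore a sum of measures on the boxes $R_u$, $u\in\G_n$, with masses
$\sum_\sigma c_\sigma x_u^\sigma W_\sigma^u$. Letting $n\to\infty$ identifies it.

We now evaluate the coefficients when $d\ge2$, the corner $(1,\dots,1)$ is kept with probability
$q\in[0,1)$, and all other pieces are always kept. For $d=2$ this is the porous lattice of [10],
and $q=0$ is model A with $s=3$ and a fixed corner. Here $k=d-1$ and $\theta=1-2^{1-d}(1-q)$.
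By symmetry the $d$ coefficients are equal. By (23), $V(\delta)$ is the mean length of the
$\delta$-neighbourhood of the slice of $K$ by a uniformly placed vertical line. Averaging over
such a line is familiar from the analysis of quadtrees [21].

The lower piece of every column is kept, so the slice of each box contains its bottom point.
Let $H$ be the distance from the top of the slice to the top of the unit cube. The line meets a
removed corner of the first generation with probability $1-\theta$, and its relative position in
its column is again uniform. Hence $H$ has the law of $UH'+(1-U)I$. Here $H'$ is a copy of $H$,
$U$ is uniform on $(0,1)$, $I$ is $1$ with probability $1-\theta$ and $0$ otherwise, and the three
are independent. This equation excludes atoms at $0$ and $1$, and shows that $H$ has a density
\[
P(z)=\theta\int_z^1\frac{P(v)}{v}\,dv+(1-\theta)\int_0^z\frac{P(v)}{1-v}\,dv .
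\]
Differentiating gives $P(z)\propto z^{-\theta}(1-z)^{\theta-1}$, a special case of a known
property of beta distributions [22]. Thus $\E H^\theta=\sin(\pi\theta)/(\pi\theta)$.

Since $\E|K|\le(s/2^d)^n$ for every $n$, almost every slice has zero length. The length of its
$\delta$-neighbourhood is then $2\delta+\sum\min(\mbox{gap},2\delta)$, summed over its gaps, as in
[23]. There is exactly one gap for each lower piece that meets the line and whose upper neighbour
is kept. If this piece has height $v$, the gap is $v$ times an independent copy of $H$. The mean
sum of $v^p$ over these pieces is
\[
\frac{\theta}{1+p}\sum_{n\ge0}\Big(\frac{1+\theta}{1+p}\Big)^n=\frac{\theta}{p-\theta},
\qquad p>\theta,
\]
so their heights have mean density $\theta v^{-1-\theta}$ on $(0,1)$. Therefore
\begin{equation}
V(\delta)=2\delta+\theta\int_0^1v^{-1-\theta}\,\E\min(vH,2\delta)\,dv
\ \sim\ \frac{\E H^\theta}{1-\theta}\,(2\delta)^{1-\theta} \tag{28}
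\end{equation}
as $\delta\to0$, by rescaling $v$ and monotone convergence. This gives
\begin{equation}
c_\sigma=\frac{2^{1-\theta}\sin\pi\theta}{\pi\theta(1-\theta)},\qquad D=d-\frac{1-q}{2^{d-1}}.
\tag{29}
\end{equation}
In particular, for the planar fractal with $s=3$, almost surely
\begin{equation}
|K^\eps|\sim\frac{4\sqrt2}{\pi}\,\big(W_{(1,1/2)}+W_{(1/2,1)}\big)\,\eps^{1/2}. \tag{30}
\end{equation}
The two random factors are the limits of $\sum x\sqrt y$ and $\sum y\sqrt x$, that is, of the
moments $M_{2,3/2}$ and $M_{3/2,2}$ in a single realisation. The mean content is $8\sqrt2/\pi$.

Physically, (27) says that at fine resolution this set is dominated by two families of needles.
One family is horizontal, with $\ln y/\ln x\to4/3$, and the other is vertical, with
$\ln y/\ln x\to3/4$. The remaining conserved measures live on subsets of the same set, and these
have smaller dimension. It is useful to compare model B of [9], where every cut is made at the
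centre and the dimension is $\log_2s$. Equation (15) is exactly the linear interpolation of
$\log_2s$ between successive powers of two. Randomising the cut therefore lowers the dimension,
unless $s$ is itself a power of two.

In conclusion, the stochastic fractal of model A has a single almost sure dimension, and its
conserved measures form a family on that one support with the dimensions (11). When $s$ is not a
power of two, exactly $d\binom{d-1}{k}$ of them attain the full dimension, and together they make
up the Minkowski content. When $s$ is a power of two we have found the dimensions, but (17) does
not apply and the amplitude is not determined here.

\newpage
\begin{flushleft}
{\large \bf References}

1. Kolmogorov A N 1941 Dokl. Akad. Nauk SSSR {\bf 31} 99

2. Filippov A F 1961 Theory Probab. Appl. {\bf 6} 275

3. Ziff R M and McGrady E D 1985 J. Phys. A {\bf 18} 3027

4. Bertoin J 2006 Random Fragmentation and Coagulation Processes (Cambridge, Cambridge
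University Press)

5. Mauldin R D and Williams S C 1986 Trans. Amer. Math. Soc. {\bf 295} 325

6. Krapivsky P L and Ben-Naim E 1994 Phys. Lett. A {\bf 196} 168

7. Krapivsky P L and Ben-Naim E 1994 Phys. Rev. E {\bf 50} 3502

8. Rodgers G J and Hassan M K 1994 Phys. Rev. E {\bf 50} 3458

9. Hassan M K and Rodgers G J 1996 Multifractality and multiscaling in two dimensional
fragmentation, Phys. Lett. A {\bf 218} 207

10. Kumar P and Hassan M K 2026 Percolation on multifractal, scale-free weighted planar
stochastic porous lattice, arXiv:2603.08044

11. Gatzouras D and Lalley S P 1994 J. Theoret. Probab. {\bf 7} 437

12. Troscheit S, The box dimension of random box-like self-affine sets, arXiv:1512.07022

13. Barral J and Brunet G, Box dimension of fractal percolation on self-affine sponges,
arXiv:2612.48296

14. B\'ar\'any B, K\"aenm\"aki A and Rams M 2025 Self-affine sponges with random
contractions, arXiv:2505.04383

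15. Falconer K J 1988 Math. Proc. Camb. Phil. Soc. {\bf 103} 339

16. Gatzouras D 2000 Trans. Amer. Math. Soc. {\bf 352} 1953

17. Biggins J D 1977 J. Appl. Probab. {\bf 14} 25

18. Lyons R 1997 in Classical and Modern Branching Processes (New York, Springer) 217

19. Kahane J-P and Peyri\`ere J 1976 Adv. Math. {\bf 22} 131

20. Jordan T, Pollicott M and Simon K 2007 Commun. Math. Phys. {\bf 270} 519

21. Curien N and Joseph A 2011 Adv. Appl. Probab. {\bf 43} 178

22. Sethuraman J 1994 Statist. Sinica {\bf 4} 639

23. Lapidus M L and Pomerance C 1993 Proc. London Math. Soc. {\bf 66} 41
\end{flushleft}
\end{document}
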